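\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}
\newtheorem*{re}{Remark}
\newtheorem*{ex}{Example}
\newtheorem*{qu}{Question}

\newcommand{\R}{{\bf R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Intrinsic Volumes of Intersections of Congruent Balls and Cayley--Menger Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intrinsic volumes $V_k$ of an intersection of $m$ unit balls in $\R^n$ are studied as functions of the distances between the centers. For affinely independent centers in general position, a variational formula of Schl\"afli type is proved for every $k$. Its behavior near the zero set of one Cayley--Menger determinant gives, for each $n\ge3$, four balls such that $V_1,\dots,V_{n-2}$ all decrease when one distance is shortened and the other five are kept. This answers in the negative the problem of Bezdek and Nasz\'odi on the Kneser--Poulsen inequality for intrinsic volumes. It is also proved that no such example exists with three balls. As a consequence, $V_k$ is monotone under continuous contractions of $m$ centers if and only if $k\ge n-1$ or $m\le3$.
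\end{abstract}

\section{Introduction}

Let $P=(p_1,\dots,p_m)$ be a configuration of points in $\R^n$, $n\ge2$, and let $D$ be the closed unit ball. We consider the quadratic polynomials and the convex set
\[
f_j(x)=|x-p_j|^2-1,\qquad K=K(P)=\bigcap_{j=1}^m\{f_j\le0\}.
\]
The intrinsic volumes of $K$ are defined by the Steiner formula
\begin{equation}\label{steiner}
\vol(K+tD)=\sum_{k=0}^n\kappa_{n-k}V_k(K)\,t^{n-k}\qquad(t\ge0),
\end{equation}
where $\kappa_l$ is the volume of the $l$ dimensional unit ball. Thus $V_n$ is the volume, $2V_{n-1}$ is the surface area, and $V_1$ is proportional to the mean width (see \cite{Sch}). They depend only on the distances $\rho_{ij}=|p_i-p_j|$.

A configuration $Q=(q_1,\dots,q_m)$ is a \emph{contraction} of $P$ if $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. By a \emph{continuous contraction} we mean a motion of the points, continuous on $[0,1]$ and real analytic on $(0,1)$, along which all distances are non-increasing. Bezdek and Nasz\'odi \cite{BN} asked whether
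\begin{equation}\label{BN}
V_k(K(P))\le V_k(K(Q))
\end{equation}
holds for every contraction $Q$ of $P$ and every $1\le k\le n$.

For $k=n$ this is the Kneser--Poulsen conjecture for intersections of congruent balls. It is known for $m\le n+1$ \cite{Gr}, for continuous contractions \cite{Cs}, and for $n=2$ or $m\le n+3$ \cite{BC}. It has recently been proved for $m\le n+4$ \cite{WP} and $m\le n+5$ \cite{ABPR}. For $n=2$, $k=1$ it is a conjecture of Alexander \cite{Al}, special cases of which are proved in \cite{BCC}. For $k=n-1$ it holds for continuous contractions \cite{BC}. For all $k$ it holds for uniform contractions of sufficiently many points (see \cite{BN}, and \cite{Be} for later work).

We show that \eqref{BN} is false for every $n\ge3$ and every $1\le k\le n-2$. We also determine exactly for which $n,k,m$ it holds for continuous contractions. The cases $k=n-1,n$ for arbitrary contractions of many points are not settled here.

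\begin{df}
For a non-empty set $J\subset N=\{1,\dots,m\}$, let $\varrho_J=(\rho_{ij}^2)_{i,j\in J}$ and let ${\bf 1}$ be the column of ones. In the notation of \cite{AM}, the Cayley--Menger determinants of the unit spheres $\{f_j=0\}$, $j\in J$, are
\[
B(0J)=\begin{vmatrix}0&{\bf 1}^T\\ {\bf 1}&\varrho_J\end{vmatrix},\qquad
B(0\star J)=\begin{vmatrix}0&1&{\bf 1}^T\\ 1&0&{\bf 1}^T\\ {\bf 1}&{\bf 1}&\varrho_J\end{vmatrix}.
\]
We also put $A_J=(1-\frac12\rho_{ij}^2)_{i,j\in J}$.
\end{df}

Recall that $B(0J)\ne0$ if and only if the points $p_j$ $(j\in J)$ are affinely independent. In that case the simplex which they span has circumradius $r_J$ given by
\[
h_J^2:=1-r_J^2=-\frac{B(0\star J)}{2B(0J)} .
\]
We call $J$ \emph{admissible} if $h_J^2>0$, and then take $h_J>0$. We shall use the conditions
\begin{align*}
({\cal H}1)&\quad B(0J)\ne0,\ \ B(0\star J)\neq0\quad\text{for all non-empty }J\subset N,\\
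({\cal H}2)&\quad K\text{ has an interior point.}
\end{align*}
The first one forces $m\le n+1$.

The method comes from the work of Aomoto and Machida \cite{AM} on hypergeometric integrals of hypersphere arrangements. By Stokes identities, notably that of the radial vector field, they write the variation of such an integral as a sum over the sets $J$. Each term is a basic integral multiplied by an invariant $1$-form which involves only the spheres in $J$. The volume itself is treated in \cite{Cs} and \cite{AM2}. We carry out a reduction of this kind for the integral \eqref{steiner}. For $k\le n-2$ the sets with $|J|=4$ enter the sum, and near $B(0\star J)=0$ such a term can dominate all the others, with the sign opposite to that predicted by \eqref{BN}.

After some preliminaries in \S2, we state the variational formula (Theorem 1) and the counterexample (Theorem 2) in \S3. The Stokes identity is prepared in \S4, and the two theorems are proved in \S5. In \S6 we prove \eqref{BN} for three balls (Theorem 3). The classification for general $m$ (Theorem 4) is given in \S7.

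\section{Basic Facts}

For $\mu\in\R^m$ with $\sum\mu_j=1$ put
\[
p_\mu=\sum_j\mu_jp_j,\qquad R(\mu)^2=1-\sum_{i<j}\mu_i\mu_j\rho_{ij}^2=\mu^TA_N\,\mu .
\]
Expanding the squares gives
\begin{equation}\label{pencil}
\sum_j\mu_jf_j(x)=|x-p_\mu|^2-R(\mu)^2 .
\end{equation}
Let $\Delta_J$ be the simplex of those $\mu\ge0$ which are supported in $J$. By \eqref{pencil} and the minimax theorem,
\[
\min_x\max_jf_j(x)=-\min_{\Delta_N}R^2 .
\]
Hence $({\cal H}2)$ means that $R^2>0$ on $\Delta_N$, and this condition is preserved by contractions. If it fails, $K$ has at most one point and $V_k(K)=0$ for $k\ge1$.

Suppose that $B(0J)\ne0$, and put $q=|J|-1$. Let $o_J$ be the circumcenter of the simplex spanned by the $p_j$ $(j\in J)$, and let $o_J+E_J$ be its affine hull. We identify a vector $\mu$ supported in $J$ with
\[
w=p_\mu-o_J\in E_J .
\]
Then $\mu_j=c_j+\la\nabla\mu_j,w\ra$, where the $c_j$ are the barycentric coordinates of $o_J$. We write $dw$ for the Euclidean measure on $E_J$, and $d\mu$ for the Lebesgue measure in any $q$ of the coordinates $\mu_j$ $(j\in J)$.

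\begin{lm}\label{alg}
For $\mu$ supported in $J$, and distinct $i,j\in J$,
\begin{equation}\label{Rh}
R^2=h_J^2+|w|^2,\qquad \frac{\partial h_J^2}{\partial\rho_{ij}^2}=-c_ic_j .
\end{equation}
If $J$ is admissible, then $A_J$ is positive definite. Writing $A_J^{-1}=(a^{ij})$, we then have
\begin{equation}\label{inverse}
a^{ij}=\la\nabla\mu_i,\nabla\mu_j\ra+\frac{c_ic_j}{h_J^2},\qquad
h_J\,dw=\sqrt{\det A_J}\;d\mu .
\end{equation}
\end{lm}

\begin{proof}
The first identity is \eqref{pencil} at $x=o_J$. It shows that $h_J^2$ is the value of $R^2$ at its critical point $\mu=c$, which gives the second. If $J$ is admissible, the vectors $(p_j-o_J,h_J)$ form a basis of $E_J\oplus\R$ with Gram matrix $A_J$. The dual basis consists of the vectors $(\nabla\mu_j,c_j/h_J)$. This proves \eqref{inverse}.
\end{proof}

\begin{lm}\label{support}
Under $({\cal H}2)$ the support function of $K$ is
\begin{equation}\label{H}
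H(u)=\min_{\mu\in\Delta_N}\{\la u,p_\mu\ra+R(\mu)\}\qquad(|u|=1).
\end{equation}
In particular $V_k(K(P))$ is continuous in $P$ on the set where $({\cal H}2)$ holds. If $({\cal H}1)$ holds too, the minimizer $\mu$ is unique. It is characterized by
\begin{equation}\label{active}
z=p_\mu+R(\mu)u,\qquad \mu_jf_j(z)=0\quad(j\in N),
\end{equation}
where $z$ is the point of $\partial K$ with outer normal $u$.
\end{lm}

\begin{proof}
By \eqref{pencil}, $K\subset p_\mu+R(\mu)D$. So $H(u)\le\la u,p_\mu\ra+R(\mu)$, with equality exactly when \eqref{active} holds. Let $J=\{j:f_j(z)=0\}$. By $({\cal H}2)$ the normal cone of $K$ at $z$ is generated by the vectors $z-p_j$ $(j\in J)$. Hence $u$ is a positive multiple of $z-p_\mu$ for some $\mu\in\Delta_J$, and $|z-p_\mu|=R(\mu)$ by \eqref{pencil}. This proves \eqref{H}.

The spheres in $J$ have a common point, so under $({\cal H}1)$ the set $J$ is admissible. The vectors $z-p_j$ $(j\in J)$ have Gram matrix $A_J$ and are therefore independent. Thus $u$ determines the numbers $\mu_j/R(\mu)$, and hence $\mu$.
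\end{proof}

\begin{lm}\label{first}
Assume $({\cal H}1)$ and $({\cal H}2)$, and let $t>0$. Let the centers depend smoothly on a parameter $\varepsilon$, and denote by a dot the derivative at $\varepsilon=0$ with $\mu$ held fixed. Then
\begin{align}
\frac{d}{d\varepsilon}\Big|_{0}\vol(K+tD)
&=\int_{\partial(K+tD)}\bigl(\la u,\dot p_\mu\ra+\dot R\bigr)\,dA\label{first1}\\
&=\sum_j\int_{\partial(K+tD)}\frac{\mu_j}{R}\,\la z-p_j,\dot p_j\ra\,dA .\label{first2}
\end{align}
Here $u$ is the outer unit normal, and $z,\mu$ correspond to $u$ by \eqref{active}.
\end{lm}

\begin{proof}
The minimizer in \eqref{H} is unique, hence continuous in $(u,\varepsilon)$. The increment $H_\varepsilon(u)-H_0(u)$ lies between the increments of $\la u,p_\mu\ra+R(\mu)$ taken at the minimizer for $\varepsilon$ and at the minimizer for $0$. Therefore $(H_\varepsilon-H_0)/\varepsilon$ tends uniformly to $\la u,\dot p_\mu\ra+\dot R$.

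Whenever the difference quotients of the support functions of convex bodies converge uniformly to a function $F$, the derivative of the volume is the integral of $F(u)$ over the boundary (see \cite[\S\S5.1, 7.5]{Sch}). This gives \eqref{first1}. Since $R\dot R=-\sum\mu_j\la p_j-p_\mu,\dot p_j\ra$ and $Ru=z-p_\mu$, we obtain \eqref{first2}.
\end{proof}

\section{Main Theorems (Affinely Independent Centers)}

\begin{df}
For a non-empty $J\subset N$ put
\[
W_J=\{z\in K:\ f_j(z)=\max_{l\in N}f_l(z)\ \text{ for all }j\in J\},\qquad \Sigma_J=W_J\cap\partial K .
\]
\end{df}

These are the faces of the farthest point Voronoi decomposition of $K$. Under $({\cal H}1)$ the set $W_J$ is empty unless $J$ is admissible, and it lies in the ball of radius $h_J$ about $o_J$ in $o_J+E_J^\perp$. We denote by $|W_J|$ its $n+1-|J|$ dimensional volume, and by $|\Sigma_J|$ the $n-|J|$ dimensional volume of $\Sigma_J$. In dimension $0$ the volume is the number of points.

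For fixed $k$ and admissible $J$ we introduce the hypergeometric integral
\begin{equation}\label{Phi}
\Phi_J=\sqrt{\det A_J}\int_{\Delta_J}R^{\,k-n-2}\,d\mu=h_J\int_{\Delta_J}R^{\,k-n-2}\,dw .
\end{equation}
It is a function of the distances within $J$ only.

\begin{mainthm}
Under $({\cal H}1)$ and $({\cal H}2)$ we have, for $1\le k\le n$,
\begin{equation}\label{main}
\kappa_{n-k}\,dV_k(K)=-\sum_J\binom{n+1-|J|}{k-1}\,h_J\,|W_J|\;d\Phi_J ,
\end{equation}
where $J$ runs over the admissible sets with $|J|\ge2$, and $d$ is the differential with respect to the $\rho_{ij}^2$.
\end{mainthm}

\begin{re}
Only the sets with $|J|\le n-k+2$ contribute. For $k=n$ we have $\Phi_{ij}=2\arcsin(\rho_{ij}/2)$, and \eqref{main} becomes the formula of Csik\'os,
\begin{equation}\label{csikos}
dV_n(K)=-\sum_{i<j}|W_{ij}|\,d\rho_{ij}.
\end{equation}
\end{re}

\begin{mainthm}
Let $n\ge3$, and let $P=(p_1,p_2,p_3,p_4)$ consist of affinely independent unit vectors in $\R^3\subset\R^n$ such that
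\[
\sum_jc_jp_j=0,\qquad\sum_jc_j=1,\qquad c_1,c_2<0<c_3,c_4 .
\]
Let $I$ be the integral of $|w|^{k-n-2}$ over the tetrahedron spanned by $P$. At the configuration $\sqrt{1-h^2}\,P$ we have, for $1\le k\le n$ and $h\to+0$,
\begin{equation}\label{asym}
\kappa_{n-k}\frac{\partial V_k(K)}{\partial\rho_{12}^2}
=\frac12\binom{n-3}{k-1}\kappa_{n-3}\,c_1c_2\,I\,h^{n-3}+O(h^{n-1}).
\end{equation}
Consequently, if $h>0$ is small, a slight shortening of $\rho_{12}$ with the other five distances fixed strictly decreases each of $V_1(K),\dots,V_{n-2}(K)$. In particular \eqref{BN} is false for $1\le k\le n-2$.
\end{mainthm}

\begin{ex}
The points
\[
p_{1},p_2=\tfrac15(0,\pm3,4),\qquad p_{3},p_4=\tfrac15(\pm4,0,3)
\]
satisfy the hypothesis, with $c=(-\frac32,-\frac32,2,2)$. So do $(0,\pm\sin\beta,\cos\beta)$, $(\pm\sin\alpha,0,\cos\alpha)$ for any $0<\beta<\alpha<\pi/2$. The diameter of the configuration can thus be as small as we please.
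\end{ex}

\begin{re}
The mean width of the convex hull of a compact set does not increase under a $1$-Lipschitz map (see \cite{Su}, \cite{Al}). In the example, therefore, the original intersection is not a $1$-Lipschitz image of the intersection after the contraction. So the inequality for volumes cannot in general be obtained from such a map, even for four balls.
\end{re}

\section{A Stokes Identity on the Parallel Body}

In this section we assume $({\cal H}1)$, $({\cal H}2)$ and fix $t>0$. We extend $z,\mu,u$ from the boundary of $K+tD$ to its interior, so that the Stokes formula can be applied to \eqref{first1}. On the compact set ${\cal N}=\bigcup_JW_J\times\Delta_J$ put
\begin{equation}\label{param}
g=\frac{z-p_\mu}{R(\mu)},\qquad x=z+tg\qquad\bigl((z,\mu)\in{\cal N}\bigr).
\end{equation}
Denote by $X_J$ the image of $W_J\times\Delta_J$ under $(z,\mu)\mapsto x$. Products of Voronoi faces with their dual simplices are familiar from the mixed complex of Edelsbrunner \cite{Ed}.

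On $X_J$ write $x-o_J=x'+x''$ with $x'\in E_J$, $x''\in E_J^\perp$. Then
\begin{equation}\label{coord}
x'=-\frac{t\,w}{R},\qquad x''=\Bigl(1+\frac tR\Bigr)(z-o_J),\qquad g=\frac{x'}{t}+\frac{x''}{R+t}.
\end{equation}

\begin{prop}\label{homeo}
The map $(z,\mu)\mapsto x$ is a bijection of ${\cal N}$ onto $K+tD$, and its inverse is Lipschitz. The point $x$ is on the boundary if and only if $z\in\partial K$, and in that case $g$ is the outer unit normal at $x$. Distinct sets $X_J$ meet in null sets.
\end{prop}

\begin{proof}
Let $\widehat K\subset\R^{n+1}$ be the intersection of the unit balls with centers $(p_j,0)$. Its boundary points in the closed upper half-space are the points $(z,e)$ with $z\in K$ and $e=(-\max_j f_j(z))^{1/2}$. By Lemma \ref{support}, applied in $\R^{n+1}$, the outer unit normals at $(z,e)$ are the vectors $(g,e/R)$ with $(z,\mu)\in{\cal N}$, and each occurs for exactly one $\mu$.

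Hence $(z,\mu)\mapsto(z+tg,\,e+te/R)$ is a bijection onto the closed upper half of the boundary of the parallel body of $\widehat K$ at distance $t$. That body is strictly convex and symmetric with respect to $\R^n$. So this half of its boundary projects bijectively onto $K+tD$, and the points with $e=0$ correspond to $\partial(K+tD)$. This proves the bijectivity and the assertion on the boundary.

For admissible $J$, the map $w\mapsto w/(h_J^2+|w|^2)^{1/2}$ is a diffeomorphism of $E_J$ onto its open unit ball. By \eqref{coord} the inverse map on $X_J$ is thus the restriction of a smooth map on an open convex set, and it is Lipschitz on $X_J$. Finitely many closed sets $X_J$ cover the convex set $K+tD$, so the inverse is Lipschitz on $K+tD$. Finally, if $J\not\subset J'$, then on $X_J\cap X_{J'}$ the point $\mu$ lies in a proper face of $\Delta_J$.
\end{proof}

\begin{lm}\label{elements}
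On $X_J$, with $q=|J|-1$, we have
\begin{align}
T&:=\frac{\partial w}{\partial x'}=-\frac Rt\Bigl({\rm Id}+\frac{ww^T}{h_J^2}\Bigr),\label{T}\\
dx&=t^q(R+t)^{n-q}R^{-n-2}\,h_J^2\;dw\,dz .\label{jac}
\end{align}
On $X_J\cap\partial(K+tD)$, which is the image of $\Sigma_J\times\Delta_J$, we have
\begin{equation}\label{area}
dA=t^q(R+t)^{n-q-1}R^{-n}\,h_J\;dw\,d\sigma ,
\end{equation}
where $d\sigma$ is the volume element of $\Sigma_J$.
\end{lm}

\begin{proof}
The derivative of $w/R$ is $R^{-1}({\rm Id}-ww^T/R^2)$. Its inverse is $R({\rm Id}+ww^T/h_J^2)$ and its determinant is $h_J^2R^{-q-2}$. As $x'$ does not depend on $z$, we get \eqref{T} and \eqref{jac}. The boundary is given by $|z-o_J|=h_J$. If $|z-o_J|$ increases there with unit speed, then $x$ moves with normal speed $(1+t/R)h_J/R$. Dividing \eqref{jac} by this gives \eqref{area}.
\end{proof}

Now fix $i\ne j$. Since the centers are affinely independent, they can be moved smoothly so that $\rho_{ij}^2$ has derivative $1$ and all other distances stay constant. Then $\dot R=-\mu_i\mu_j/(2R)$. Consider the Lipschitz vector field
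\[
Y=\dot p_\mu+\dot R\,g
\]
on $K+tD$. On the boundary its normal component is the integrand of \eqref{first1}. Hence
\begin{equation}\label{stokes}
\frac{\partial}{\partial\rho_{ij}^2}\vol(K+tD)=\sum_J\int_{X_J}\dv Y\,dx .
\end{equation}

\begin{prop}\label{div}
If $\{i,j\}\not\subset J$, then $\dv Y=0$ almost everywhere on $X_J$. If $\{i,j\}\subset J$, then almost everywhere on $X_J$
\begin{equation}\label{divY}
\dv Y=\frac{R}{2t}\,a^{ij}-\frac{\mu_i\mu_j}{2R}\Bigl(\frac{q+1}{t}+\frac{n-q}{R+t}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
On $X_J$ the coordinates $\mu$ depend on $x'$ only. For $v\in E_J$ put $v_l=\la\nabla\mu_l,v\ra$, so that $\sum v_l=0$ and $v=\sum v_lp_l$. Let $Mv$ be the orthogonal projection of $\sum v_l\dot p_l$ to $E_J$. Differentiating the identity
\[
\Bigl|\sum_l v_lp_l\Bigr|^2=-\sum_{l<l'}v_lv_{l'}\rho_{ll'}^2
\]
with the $v_l$ fixed, we get $\la Mv,v\ra=-\frac12v_iv_j$. We have $\dv\dot p_\mu={\rm tr}(MT)$, and $T$ is symmetric.

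If $\{i,j\}\not\subset J$, then $M$ is skew symmetric and $\dot R=0$ on $X_J$, so $\dv Y=0$. Otherwise \eqref{T} gives
\begin{equation}\label{d1}
\begin{split}
\dv\dot p_\mu&=-\tfrac12\la T\nabla\mu_i,\nabla\mu_j\ra\\
&=\frac R{2t}\Bigl\{\la\nabla\mu_i,\nabla\mu_j\ra+\frac{(\mu_i-c_i)(\mu_j-c_j)}{h_J^2}\Bigr\}.
\end{split}
\end{equation}
From \eqref{coord},
\begin{equation}\label{d2}
\dot R\,\dv g=-\frac{\mu_i\mu_j}{2R}\Bigl(\frac qt+\frac{n-q}{R+t}\Bigr).
\end{equation}
Since $T(-w/R)=R^2w/(th_J^2)$, the field $g$ acts on functions of $w$ as $R^2/(th_J^2)$ times the radial field ${\cal E}=\la w,\nabla_w\ra$. We have ${\cal E}\mu_l=\mu_l-c_l$ and ${\cal E}R=R-h_J^2/R$. Therefore
\begin{equation}\label{d3}
\la g,\nabla_x\dot R\ra=-\frac{R}{2th_J^2}\,(\mu_i\mu_j-c_i\mu_j-c_j\mu_i)-\frac{\mu_i\mu_j}{2tR}.
\end{equation}
Adding \eqref{d1}, \eqref{d2}, \eqref{d3} and using \eqref{inverse}, we obtain \eqref{divY}.
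\end{proof}

\section{Proof of Theorems 1 and 2}

\begin{proof}[Proof of Theorem 1]
Let $J\supset\{i,j\}$ be admissible, and put
\[
\psi(R)=t^{q-1}(R+t)^{n-q}R^{-n-1},\qquad\text{so that}\qquad
\frac{R\psi'}{\psi}=-(q+1)-\frac{(n-q)t}{R+t}.
\]
By \eqref{jac} and \eqref{divY},
\[
\int_{X_J}\dv Y\,dx=\frac{h_J^2\,|W_J|}2\int_{\Delta_J}\Bigl(a^{ij}\psi+\mu_i\mu_j\frac{\psi'}R\Bigr)dw .
\]
On the other hand, for fixed $\mu$,
\[
\frac{\partial}{\partial\rho_{ij}^2}\Bigl(\sqrt{\det A_J}\;\psi(R)\Bigr)
=-\frac{\sqrt{\det A_J}}2\Bigl(a^{ij}\psi+\mu_i\mu_j\frac{\psi'}R\Bigr).
\]
In view of \eqref{inverse} and \eqref{stokes} it follows that
\begin{equation}\label{gen}
\frac{\partial}{\partial\rho_{ij}^2}\vol(K+tD)
=-\sum_{J\supset\{i,j\}}h_J|W_J|\,\frac{\partial}{\partial\rho_{ij}^2}\Bigl(\sqrt{\det A_J}\int_{\Delta_J}\psi(R)\,d\mu\Bigr).
\end{equation}
This holds for every $t>0$, and the right hand side is continuous in the distances. So the coefficients of the polynomial \eqref{steiner} are continuously differentiable. The coefficient of $t^{n-k}$ in $\psi$ is $\binom{n-q}{k-1}R^{k-n-2}$. Comparing the coefficients of $t^{n-k}$ in \eqref{gen} gives \eqref{main}.
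\end{proof}

\begin{proof}[Proof of Theorem 2]
Put $r=\sqrt{1-h^2}$ and $N=\{1,2,3,4\}$. For the configuration $rP$ we have $o_N=0$ and $h_N=h$. No $c_j$ vanishes, so the origin lies in the plane of no face of the tetrahedron. Hence every proper face has circumradius less than $1$, even at $r=1$. Thus $({\cal H}1)$ and $({\cal H}2)$ hold for $0<h<1$, and for $J\ne N$ the derivatives of $\Phi_J$ remain bounded as $h\to0$.

The sets which contribute to the derivative with respect to $\rho_{12}^2$ in \eqref{main} are $\{1,2\}$, $\{1,2,3\}$, $\{1,2,4\}$ and $N$. We estimate the first three terms. We have
\[
f_j(z)=|z|^2-2r\la z,p_j\ra-h^2 .
\]
Put $y_j=\la z,p_j-p_1\ra$. Together with the last $n-3$ coordinates of $z$, the functions $y_2,y_3,y_4$ are linear coordinates on $\R^n$ which do not depend on $h$. On $W_{12}$ we have $y_2=0$ and $y_3,y_4\ge0$. The relation $\sum c_jp_j=0$ then gives $-\la z,p_1\ra=c_3y_3+c_4y_4$, so that $f_1\le0$ reads
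\[
|z|^2+2r(c_3y_3+c_4y_4)\le h^2 .
\]
Since $c_3,c_4>0$, it follows that $|z|\le h$ and $y_3,y_4=O(h^2)$ on $W_{12}$. The subsets $W_{123}$ and $W_{124}$ are given by $y_3=0$ and $y_4=0$ respectively. Hence
\[
|W_{12}|=O(h^{n+1}),\qquad |W_{123}|,\ |W_{124}|=O(h^{n-1}).
\]

The set $W_N$ is the whole ball of radius $h$ in $(\R^3)^\perp$, so $|W_N|=\kappa_{n-3}h^{n-3}$. By \eqref{Phi},
\[
\Phi_N=h_N{\cal I},\qquad {\cal I}=\int_{\Delta_N}R^{k-n-2}\,dw .
\]
At $P$ itself we have $R=|w|$, and this is positive on $\Delta_N$ because $c_1<0$. So ${\cal I}$ is a smooth function of the distances in a neighborhood of those of $P$, and its value at $P$ is $I$. By \eqref{Rh}, at $rP$ we have
\[
h_N\frac{\partial\Phi_N}{\partial\rho_{12}^2}
=\frac{\cal I}2\,\frac{\partial h_N^2}{\partial\rho_{12}^2}+h^2\frac{\partial{\cal I}}{\partial\rho_{12}^2}
=-\frac12c_1c_2I+O(h^2).
\]
Substituting these expressions into \eqref{main} proves \eqref{asym}. Its leading coefficient is positive for $1\le k\le n-2$, because $c_1c_2>0$. The last assertions follow.
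\end{proof}

\section{Case of Three Balls}

The number of balls in Theorem 2 cannot be lowered.

\begin{mainthm}
Let $n\ge3$ and $m\le3$. Then \eqref{BN} holds for every contraction and every $1\le k\le n$.
\end{mainthm}

We need two lemmas. For an integer $l\ge1$ and $0\le s<1$ put
\[
G(s)=(1-s^2)\int_{-s}^s(1-s^2+w^2)^{-(l+2)/2}\,dw .
\]

\begin{lm}\label{G}
We have
\[
G'(s)=2+\frac{(l-1)\,s\,G(s)}{1-s^2}.
\]
In particular $G$ is increasing and convex, and $G(s)\ge2s$.
\end{lm}

\begin{proof}
Put $s=\sin a$. The substitution $w=\cos a\tan\phi$ gives
\[
G=(\cos a)^{1-l}\int_{-a}^a\cos^l\phi\,d\phi .
\]
Differentiating gives the formula. It shows that $G'\ge2$, and then that $G'$ is non-decreasing.
\end{proof}

\begin{lm}\label{cap}
Let $|b|<h$ and $W=\{y\in\R^{n-1}:|y|\le h,\ y_1\le b\}$. Let $\Sigma$ be the spherical part of $\partial W$, let $\omega$ be the area of the flat part, and put $\xi=h|\Sigma|/\omega$. Then
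\[
|W|\ge b\,\omega,\qquad \xi\,\{\xi-(n-2)b\}\ge(n-1)h^2 .
\]
\end{lm}

\begin{proof}
If $b>0$, then $W$ contains a cylinder of height $b$ over the flat part. This gives the first inequality. The Stokes formula for the fields $\partial/\partial y_1$, $y_1\partial/\partial y_1$ and the radial field gives
\[
\int_\Sigma y_1\,d\sigma=-h\omega,\qquad
\int_\Sigma y_1^2\,d\sigma=h(|W|-b\omega),\qquad
h|\Sigma|+b\omega=(n-1)|W| .
\]
Hence $(n-1)\int_\Sigma y_1^2\,d\sigma=h\omega\{\xi-(n-2)b\}$. The second inequality is now the Cauchy--Schwarz inequality $(\int_\Sigma y_1\,d\sigma)^2\le|\Sigma|\int_\Sigma y_1^2\,d\sigma$.
\end{proof}

\begin{prop}\label{three}
Let $n\ge3$ and $m=3$. Under $({\cal H}1)$ and $({\cal H}2)$ we have $\partial V_k(K)/\partial\rho_{12}^2\le0$ for $1\le k\le n$.
\end{prop}

\begin{proof}
For $k=n$ this is \eqref{csikos}. So let $l=n-k$ satisfy $1\le l\le n-1$. After exchanging $p_1$ and $p_2$ if necessary, the angle of the triangle at $p_2$ is acute. Let $\alpha$ be the angle at $p_1$. In the plane of the triangle, let $\nu_{12},\nu_{13}$ be the inner unit normals of the sides $p_1p_2$, $p_1p_3$, so that $\la\nu_{12},\nu_{13}\ra=-\cos\alpha$. Put
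\[
s=\tfrac12\rho_{12},\quad s'=\tfrac12\rho_{13},\quad h=h_{12}=\sqrt{1-s^2},\quad \omega=|W_{123}| .
\]
Rotate $p_1$ about $p_3$ with velocity $v=\nu_{13}$. This shortens $\rho_{12}$ at a non-zero rate and keeps the other two distances. We must show that $\dot V_k\ge0$.

We use \eqref{first2} and \eqref{area}. The Stokes formula on $W_1$ and on $W_{1j}$ gives
\[
\int_{\Sigma_1}(z-p_1)\,d\sigma=\sum_{j=2,3}|W_{1j}|\,\frac{p_j-p_1}{\rho_{1j}},\qquad
\int_{\Sigma_{1j}}(z-o_{1j})\,d\sigma=h_{1j}\,\omega\,\nu_{1j}.
\]
Therefore the integrals of $\la z-p_1,v\ra$ over $\Sigma_1$, $\Sigma_{12}$, $\Sigma_{13}$ are respectively
\[
|W_{12}|\sin\alpha,\qquad s|\Sigma_{12}|\sin\alpha-h\omega\cos\alpha,\qquad h_{13}\,\omega .
\]
In the coefficient of $t^l$ in \eqref{first2} they are multiplied by
\[
\binom{n-1}{l},\qquad\binom{n-2}{l-1}\frac{G(s)}{2h},\qquad\binom{n-2}{l-1}\frac{G(s')}{2h_{13}} .
\]
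Here we have replaced $\mu_1$ by $\frac12$ in the integrals over the edges, by symmetry. On $\Sigma_{123}$ we have $\la z-p_1,v\ra=\la o_{123}-p_1,v\ra$, and this is positive because the angle at $p_2$ is acute. As $\binom{n-1}{l}\ge\binom{n-2}{l-1}$, it suffices to prove that
\[
E=2|W_{12}|\sin\alpha+G(s)\Bigl(\frac{s|\Sigma_{12}|}{h}\sin\alpha-\omega\cos\alpha\Bigr)+G(s')\,\omega
\]
is non-negative. This is clear if $\omega=0$, if $\alpha\ge\pi/2$, or if $s'\ge s$. We exclude these cases.

Write $o_{123}=o_{12}-b\,\nu_{12}$. Then $W_{12}$ is congruent to the set $W$ of Lemma \ref{cap}, and we take $\xi$ from there. Projecting $o_{123}-p_1$ to the side $p_1p_3$ gives $s'=s\cos\alpha-b\sin\alpha$. With $\tau=s\tan(\alpha/2)$ this means
\begin{equation}\label{ss}
0<s-s'=s(1-\cos\alpha)+b\sin\alpha=(\tau+b)\sin\alpha .
\end{equation}

Suppose first that $2\tau\xi\ge h^2$. Since $s\tan\alpha\ge2\tau$, we get $s\xi\sin\alpha\ge h^2\cos\alpha$. So all three terms of $E$ are non-negative.

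Suppose next that $2\tau\xi<h^2$. Lemma \ref{cap} gives $\xi-(n-2)b>2(n-1)\tau$, and hence
\[
\xi>(n-2)(\tau+b).
\]
By Lemma \ref{G} and $l-1\le n-2$,
\[
G(s')\ge G(s)-\Bigl(2+\frac{(n-2)sG(s)}{h^2}\Bigr)(s-s').
\]
Using $|W_{12}|\ge b\omega$ and \eqref{ss}, we conclude that
\[
\frac E\omega\ge\{G(s)-2s\}(1-\cos\alpha)+\frac{sG(s)\sin\alpha}{h^2}\,\{\xi-(n-2)(\tau+b)\}\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 3]
By repeating a point we may take $m=3$. We may assume that $P$ satisfies $({\cal H}2)$, since otherwise $V_k(K(P))=0$.

Add a small $\varepsilon>0$ to the three squared distances of both $P$ and $Q$. This produces two non-degenerate triangles which satisfy $({\cal H}2)$, and the second is a contraction of the first. For the first triangle $B(0\star123)$ is a cubic polynomial in $\varepsilon$, so we can choose $\varepsilon$ for which it does not vanish.

Now interpolate the squared distances linearly. Along this path the triangle is non-degenerate, $({\cal H}2)$ holds, and $({\cal H}1)$ fails at finitely many points at most. By Proposition \ref{three}, applied to each side, and by continuity, $V_k(K)$ is non-decreasing along the path. Letting $\varepsilon\to0$ gives \eqref{BN}.
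\end{proof}

\section{Case of General $m$}

We now drop every assumption on the position of the centers.

\begin{mainthm}
Let $n\ge2$, and let $\varphi=\sum_{k=1}^n\gamma_kV_k$ with all $\gamma_k\ge0$. For a given $m$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\varphi(K)$ is non-decreasing along every continuous contraction of $m$ points in $\R^n$.
\item[\rm(ii)] Either $m\le3$, or $\gamma_k=0$ for all $k\le n-2$.
\end{itemize}
If $m\le n+1$, they are also equivalent to
\begin{itemize}
\item[\rm(iii)] $\varphi(K(P))\le\varphi(K(Q))$ whenever $Q$ is a contraction of a configuration $P$ of $m$ points in $\R^n$.
\end{itemize}
\end{mainthm}

\begin{proof}
Suppose that (ii) fails, so that $m\ge4$ and $n\ge3$. Take the four points of Theorem 2. By \eqref{asym}, $\partial\varphi(K)/\partial\rho_{12}^2>0$ for small $h$. The distance $\rho_{12}$ can be shortened by rotating $p_1$ slightly about the line $p_3p_4$, and this is a continuous contraction. Place the other $m-4$ centers on the segment $p_3p_4$. They do not change $K$, and their distances to all centers stay constant. So (i) and (iii) fail.

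Suppose that (ii) holds. If $m\le3$ and $n\ge3$, Theorem 3 gives (i) and (iii). Otherwise only $V_{n-1}$ and $V_n$ occur in $\varphi$. For these, (i) is due to Csik\'os \cite{Cs} and to Bezdek and Connelly \cite{BC}, and we recall the argument.

Let $K_r$ be the intersection of the balls of radius $r$ about the centers. Formula \eqref{csikos} holds for $K_r$ along any smooth motion of any number of distinct points (see \cite{Cs}, \cite{BC}). In a continuous contraction, two points which meet before the end coincide throughout, and one of them can be discarded. The walls $W_{ij}$ grow with $r$. Hence, if $Q$ comes after $P$ in the motion, then
\[
\vol K_r(Q)-\vol K_r(P)
\]
is non-negative and non-decreasing in $r$. The sets $K_r$ $(r<1)$ are the inner parallel bodies of $K$. So if $P$ satisfies $({\cal H}2)$, the left derivative of this difference at $r=1$ is $2V_{n-1}(K(Q))-2V_{n-1}(K(P))$. If $P$ does not satisfy $({\cal H}2)$, there is nothing to prove. This gives (i).

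Finally let $m\le n+1$. Let $\Gamma_0,\Gamma_1$ be the Gram matrices of the vectors $p_j-p_m$ and $q_j-q_m$ $(j<m)$. The positive semidefinite square root of $(1-\lambda)\Gamma_0+\lambda\Gamma_1$ is continuous for $0\le\lambda\le1$. It is analytic for $0<\lambda<1$, where its kernel is constant. Its columns, together with the origin, give a continuous contraction in $\R^{m-1}\subset\R^n$ between congruent copies of $P$ and $Q$. Thus (i) implies (iii).
\end{proof}

\begin{re}
Theorem 4 applies to $\varphi(K)=\vol(K+tD)$. For $n\ge3$ this quantity is monotone under continuous contractions when $t=0$, and for no $t>0$.
\end{re}

\begin{qu}
After Theorem 2, the inequality \eqref{BN} can hold for all contractions only if $k=n-1$ or $k=n$. Does it hold for $k=n-1$? For $n=2$ this is Alexander's conjecture, which remains open.
\end{qu}

\end{document}
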